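# A short proof of the Chételat–Wells theorem on normal mean estimation when $p$ is greater than $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chételat and Wells (2012) proved that Baranchik-type estimators built from the Moore–Penrose inverse of a singular Wishart matrix dominate the usual estimator of a normal mean under invariant quadratic loss. We give a short, self-contained proof. Conditionally on the range of the Wishart matrix and on a residual vector, the problem is exactly the classical one of estimating a spherical normal mean with an independent chi-square variable. No matrix is differentiated, and neither the Stein–Haff identity nor a separate moment theorem is needed. The proof also removes the smoothness assumptions on the shrinkage function and shows when the domination is strict.

## 1. Introduction

Let $X\sim N_p(\theta,\Sigma)$ and $S\sim\mathrm{Wishart}_p(n,\Sigma)$ be independent, where $\theta$ and the positive definite matrix $\Sigma$ are unknown. An estimator $\delta$ of $\theta$ is judged by its risk $R(\delta)=E\,L(\theta,\delta)$ under the loss

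$$
L(\theta,\delta)=(\delta-\theta)'\Sigma^{-1}(\delta-\theta). \tag{1.1}
$$

The usual estimator $\delta^0=X$ has constant risk $p$.

For $n\ge p\ge3$, improvements on $\delta^0$ go back to James and Stein (1961). Baranchik (1970) gave a large class of improved estimators for spherical covariance, and Lin and Tsai (1973) treated such estimators with $\Sigma$ completely unknown. In that setting the covariance can be removed by a linear change of variables, after which $S$ enters the risk through a single chi-square variable.

For $p>n$ the matrix $S$ is singular. Chételat and Wells (2012) replaced $S^{-1}$ by the Moore–Penrose inverse $S^+$ and showed that domination persists. Since $S^+$ is not equivariant under general linear maps, the classical change of variables is unavailable. Their proof differentiates $S^+$ entry by entry, applies a Stein–Haff identity for singular matrices, and justifies that identity by a separate moment theorem. Foroushani and Nkurunziza (2023a) found an error in the proof of the moment theorem and proposed a revision; they extended the same method to a mean matrix in (2023b). Tsukuma and Kubokawa (2015) treated mean matrices in all dimensions, also through unbiased estimates of risk.

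In their closing section, Chételat and Wells ask whether the theorem can instead be derived from the full rank case. We show that it can. The key is to split $X-\theta$ along the range of $S$ orthogonally *for the loss*, although the estimator uses the Euclidean projection $SS^+$. The discrepancy between the two projections then only shifts the mean in a classical problem of dimension $\min(n,p)$. Since the classical risk bound holds for every mean, the shift is harmless.

The other ingredients are known. Lemmas 1 and 2 below are textbook facts about Gaussian matrices [Eaton (1983), Chapter 7; Muirhead (1982), Theorem 3.2.12], and Lemma 3 is the theorem of Baranchik (1970). For spherical $\Sigma$, the exchange of $n$ and $p$ that underlies Lemma 1 has been used to study $S^+$ by Srivastava (2007) and Cook and Forzani (2011). Our contribution is the exact reduction (2.4) for arbitrary $\theta$ and $\Sigma$.

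Section 2 states and proves the theorem, Section 3 proves the three lemmas in full, and Section 4 contains some comments. We write $M'$ for the transpose of $M$, $M^{1/2}$ for the positive definite square root and $|\cdot|$ for the Euclidean norm.

## 2. Main results

Put

$$
m=\min(n,p),\qquad k=|p-n|+1,\qquad c=\frac{2(m-2)}{k+2}=\frac{2(\min(n,p)-2)}{n+p-2\min(n,p)+3},
$$

so that $\max(n,p)=m+k-1$. For a function $r$ on $(0,\infty)$, consider the estimator

$$
\delta_r=X-\frac{r(F)}{F}\,SS^+X,\qquad F=X'S^+X. \tag{2.1}
$$

**Theorem 1.** *Let $\min(n,p)\ge3$, and let $r$ be nondecreasing with $0\le r\le c$. Then $R(\delta_r)\le R(\delta^0)$ for all $(\theta,\Sigma)$. The inequality is strict for all $(\theta,\Sigma)$ unless $r\equiv0$ or $r\equiv c$, in which cases the two risks coincide.*

The first assertion is Theorem 1 of Chételat and Wells (2012), without their assumption that $r$ has a bounded derivative.

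*Proof.* By Lemma 1 in Section 3, we may write

$$
S=BWB',\qquad B=\Sigma^{1/2}H,
$$

where $H$ is $p\times m$ with $H'H=I_m$, $W\sim\mathrm{Wishart}_m(m+k-1,I_m)$, and $H,W,X$ are independent. Let $B^+=(B'B)^{-1}B'$. Since $B^+B=I_m$, the four Penrose equations give $S^+=(B^+)'W^{-1}B^+$ and $SS^+=BB^+$. With $U=B^+X$, therefore,

$$
F=U'W^{-1}U,\qquad \delta_r=X-\frac{r(F)}{F}\,BU. \tag{2.2}
$$

Split the standard normal vector $\varepsilon=\Sigma^{-1/2}(X-\theta)$ as

$$
\varepsilon=\eta+HV,\qquad V=H'\varepsilon,\qquad \eta=(I_p-HH')\varepsilon .
$$

Then $X=\theta+\Sigma^{1/2}\eta+BV$, so

$$
U=\mu+V,\qquad\text{where }\ \mu=B^+(\theta+\Sigma^{1/2}\eta).
$$

By (2.2), $\Sigma^{-1/2}(\delta_r-\theta)=\eta+H\{V-r(F)U/F\}$. As $H'\eta=0$ and $H'H=I_m$, this yields

$$
L(\theta,\delta_r)=|\eta|^2+\Bigl|\Bigl(1-\frac{r(F)}{F}\Bigr)U-\mu\Bigr|^2. \tag{2.3}
$$

Given $H$, the variables $\eta$, $V$ and $W$ are independent, with $V\sim N_m(0,I_m)$ and $E(|\eta|^2\mid H)=p-m$. Now condition on $(H,\eta)$. Then $\mu$ is fixed, and $U\sim N_m(\mu,I_m)$ is independent of $W$. In particular $F>0$ almost surely. By Lemma 2, the ratio $T=|U|^2/F$ has the $\chi^2_k$ law whatever the value of $U$, so it is independent of $U$. Taking expectations in (2.3), we obtain

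$$
R(\delta_r)=p-m+E\,\rho_r(\mu), \tag{2.4}
$$

where, for fixed $\mu\in\mathbb R^m$ and independent $U\sim N_m(\mu,I_m)$ and $T\sim\chi^2_k$,

$$
\rho_r(\mu)=E\Bigl|\Bigl(1-\frac{r(|U|^2/T)}{|U|^2/T}\Bigr)U-\mu\Bigr|^2. \tag{2.5}
$$

This is the risk of Baranchik's classical estimator. By Lemma 3, $\rho_r(\mu)<m$ for every $\mu$, unless $r\equiv0$ or $r\equiv c$, in which cases $\rho_r\equiv m$. Since $R(\delta^0)=p$, the theorem follows. $\square$

Two consequences are worth recording. The first is immediate, and the second is proved at the end of Section 3.

**Corollary 1.** *If $p>n\ge3$, then $R(\delta_r)\le p$ for every nondecreasing $r$ with $0\le r\le 2(n-2)/(p-n+3)$. This includes the positive-part rule $r(t)=\min(a,t)$ for any $a$ in the same range.*

**Corollary 2.** *Let $m\ge3$ and $a\in\mathbb R$. The James–Stein estimator $\delta_a^{\mathrm{JS}}=X-aSS^+X/F$ has risk*

$$
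R(\delta^{\mathrm{JS}}_a)=p-(k+2)\,a(c-a)\,E[1/F].
$$

*Moreover, $E[1/F]\le k/(m-2)$ for all $(\theta,\Sigma)$, with equality when $\theta=0$ and $\Sigma$ is a multiple of $I_p$.*

## 3. Technical results and proofs

By the definition of the Wishart law, we may take $S=\Sigma^{1/2}Z'Z\,\Sigma^{1/2}$, where $Z$ is an $n\times p$ matrix of independent $N(0,1)$ variables, independent of $X$.

**Lemma 1.** *There are independent functions $H$ and $W$ of $Z$ such that $Z'Z=HWH'$, where $H$ is $p\times m$ with $H'H=I_m$ and $W\sim\mathrm{Wishart}_m(m+k-1,I_m)$.*

*Proof.* If $n\ge p$, take $H=I_p$ and $W=Z'Z$. If $p>n$, take $W=ZZ'$ and $H=Z'W^{-1/2}$. Only the independence needs proof.

For an orthogonal $p\times p$ matrix $\Gamma$, replacing $Z$ by $Z\Gamma'$ preserves its law and sends $(H,W)$ to $(\Gamma H,W)$. These pairs therefore have the same law, also when $\Gamma$ is Haar distributed and independent of $Z$. Given $Z$, the matrix $\Gamma H$ is then distributed as the first $n$ columns of $\Gamma$, and this law does not depend on $Z$. Hence $\Gamma H$ is independent of $W$, and so is $H$. $\square$

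**Lemma 2.** *If $W\sim\mathrm{Wishart}_m(m+k-1,I_m)$ and $u\ne0$ is fixed, then $|u|^2/(u'W^{-1}u)\sim\chi^2_k$.*

*Proof.* By scaling and orthogonal invariance, take $u$ to be the first coordinate vector. The matrix $W$ is the Gram matrix of $m$ independent standard normal vectors in $\mathbb R^{m+k-1}$. Thus $1/(W^{-1})_{11}$ is the squared distance from the first vector to the span of the others. That span is independent of the first vector and almost surely has codimension $k$. $\square$

It remains to prove Baranchik's bound. The argument below uses a radial form of Stein's (1981) identity and the familiar sign argument behind Chebyshev's integral inequality.

**Lemma 3.** *Let $m\ge3$, and let $r$ be nondecreasing with $0\le r\le c$. Then $\rho_r(\mu)<m$ for every $\mu$, unless $r\equiv0$ or $r\equiv c$, in which cases $\rho_r\equiv m$.*

*Proof.* Suppose that $f$ has integral zero on $(0,\infty)$, is positive on $(0,s_0)$ and is negative on $(s_0,\infty)$. For every bounded nondecreasing $h$,

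$$
\int_0^\infty hf=\int_0^\infty\{h-h(s_0)\}f\le0, \tag{3.1}
$$

with equality exactly when $h$ is constant.

Abbreviate $r(|U|^2/T)$ to $r$. Expanding the square in (2.5) and using $c(k+2)=2(m-2)$, we get

$$
\rho_r(\mu)-m=E\Bigl[\frac{rT}{|U|^2}\Bigl\{(r-c)T+c\,(T-k-2)+2\bigl(m-2-U'(U-\mu)\bigr)\Bigr\}\Bigr]. \tag{3.2}
$$

Each of the three terms is integrable, because $r$ is bounded, $T$ has all moments and is independent of $U$, and $E|U|^{-2}<\infty$ for $m\ge3$. We show that each has nonpositive mean.

The first term is nonpositive because $0\le r\le c$.

For the second, fix $U$ and apply (3.1) to

$$
h(t)=-r(|U|^2/t),\qquad f(t)=t(k+2-t)f_k(t),
$$

where $f_k$ is the $\chi^2_k$ density. Here $s_0=k+2$, and $\int f=0$ because $ET=k$ and $ET^2=k(k+2)$.

For the third, fix $T$ and write $U=s\omega$ with $s>0$ and $|\omega|=1$. The function $G_\omega(s)=s^{m-2}e^{-|s\omega-\mu|^2/2}$ has derivative

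$$
\dot G_\omega(s)=s^{m-3}\,(m-2+s\,\omega'\mu-s^2)\,e^{-|s\omega-\mu|^2/2}.
$$

Integration in polar coordinates therefore gives

$$
E\Bigl[r\,\frac{m-2-U'(U-\mu)}{|U|^2}\Bigm|T\Bigr]=(2\pi)^{-m/2}\int_{|\omega|=1}\int_0^\infty r(s^2/T)\,\dot G_\omega(s)\,ds\,d\omega .
$$

Since $G_\omega$ vanishes at $0$ and at $\infty$, we have $\int\dot G_\omega=0$. The quadratic factor in $\dot G_\omega$ changes sign exactly once on $(0,\infty)$, from positive to negative. By (3.1), the inner integral is nonpositive.

If $r$ is not constant, the second term has strictly negative mean. If $r$ is constant, the second and third terms have mean zero, and the first is strictly negative unless $r=0$ or $r=c$. $\square$

This completes the proof of Theorem 1.

*Proof of Corollary 2.* For $r\equiv a$, only the first term of (3.2) contributes. Its mean is $a(a-c)\,k(k+2)\,E|U|^{-2}$, whereas $E[T/|U|^2]=k\,E|U|^{-2}$. Averaging over $\mu$ in (2.4) gives the risk formula.

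A noncentral $\chi^2_m$ variable is stochastically larger than a central one, so $E|U|^{-2}\le1/(m-2)$, with equality at $\mu=0$. If $\theta=0$ and $\Sigma$ is a multiple of $I_p$, then $\mu=H'\eta=0$. $\square$

## 4. Comments

The derivation of (2.4) uses only the measurability of $r$, and it involves expectations of nonnegative quantities alone. Consequently, every risk inequality between two classical rules of the form (2.5) that holds for all $\mu$ passes to the corresponding estimators (2.1). For example, the classical superiority of the positive-part James–Stein rule carries over to $p>n$. Chételat and Wells observed this in simulations, and an analytical positive-part result was given by Tsukuma and Kubokawa (2015).

The reduction also accounts for the constant in Theorem 1. When $p>n$, the matrix $W$ is a nonsingular Wishart matrix of dimension $n$ with $p$ degrees of freedom. The classical bound $2(p-2)/(n-p+3)$ thus becomes $2(n-2)/(p-n+3)$. By Corollary 2, the bound cannot be enlarged: a constant $r>c$ gives risk greater than $p$ at every parameter value.

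Finally, the finiteness of $E[1/F]$ is the delicate point in the argument of Chételat and Wells. The revision by Foroushani and Nkurunziza (2023a) bounds $X'S^+X$ below by the smallest nonzero eigenvalue of $S^+$ times the squared length of the first $m$ coordinates of $X$. When $p>n$, that inequality fails for $X$ near a generic vector in the kernel of $S$. Their conclusion that $E[1/F]<\infty$ for $m\ge3$ is nevertheless correct, and Corollary 2 gives the sharp uniform bound.

## References

Baranchik, A. J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. *Ann. Math. Statist.* **41** 642–645.

Chételat, D. and Wells, M. T. (2012). Improved multivariate normal mean estimation with unknown covariance when $p$ is greater than $n$. *Ann. Statist.* **40** 3137–3160.

Cook, R. D. and Forzani, L. (2011). On the mean and variance of the generalized inverse of a singular Wishart matrix. *Electron. J. Stat.* **5** 146–158.

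Eaton, M. L. (1983). *Multivariate Statistics: A Vector Space Approach*. Wiley, New York.

Foroushani, A. A. and Nkurunziza, S. (2023a). A note on improved multivariate normal mean estimation with unknown covariance when $p$ is greater than $n$. arXiv:2311.13140.

Foroushani, A. A. and Nkurunziza, S. (2023b). Improved Gaussian mean matrix estimators in high-dimensional data. arXiv:2311.14263.

James, W. and Stein, C. (1961). Estimation with quadratic loss. In *Proc. 4th Berkeley Sympos. Math. Statist. and Prob.* **1** 361–379. Univ. California Press, Berkeley.

Lin, P.-E. and Tsai, H.-L. (1973). Generalized Bayes minimax estimators of the multivariate normal mean with unknown covariance matrix. *Ann. Statist.* **1** 142–145.

Muirhead, R. J. (1982). *Aspects of Multivariate Statistical Theory*. Wiley, New York.

Srivastava, M. S. (2007). Multivariate theory for analyzing high dimensional data. *J. Japan Statist. Soc.* **37** 53–86.

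Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Tsukuma, H. and Kubokawa, T. (2015). A unified approach to estimating a normal mean matrix in high and low dimensions. *J. Multivariate Anal.* **139** 312–328.
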